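\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\def \k{\Bbbk}
\def \id{\operatorname{id}}
\def \Hom{\operatorname{Hom}}
\def \CoT{\operatorname{CoT}}
\def \ev{\operatorname{ev}}
\def \coev{\operatorname{coev}}
\def \Q{\mathrm{Q}}
\def \C{\mathcal{C}}
\def \D{\mathcal{D}}
\def \E{\mathcal{E}}
\def \F{\mathcal{F}}
\def \X{\mathcal{X}}
\def \Y{\mathcal{Y}}
\def \mt{\mathbin{\widetilde{\otimes}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Generalized Hopf quivers via dual morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

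\begin{abstract}
We give a short proof of Yu's theorem that the modified generalized path coalgebra $\k(\Q,\mathcal{S})$ admits a graded coquasi-Hopf algebra structure precisely when its degree zero part is a coquasi-Hopf algebra over which $\Q$ is a generalized Hopf quiver, together with the classification of these structures. We regard the primitive matrices over a Majid bimodule as morphisms in a monoidal category with left duals. The coquasi-antipode of an arrow is then minus its dual morphism, and the number of arrows is given by the duality adjunction. This removes the calculations with the reassociator and the Drinfeld twist on which the earlier proofs rest. The argument also applies to cotensor coalgebras over arbitrary coquasi-Hopf algebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Nichols \cite{Nic78} showed that the cotensor coalgebra of a Hopf bimodule is a graded Hopf algebra. Over a group algebra this coalgebra is a path coalgebra, and Cibils and Rosso \cite{CR02} determined the quivers that occur, the Hopf quivers; see also \cite{VZ04}. Huang \cite{Hua09} carried the theory over to pointed coquasi-Hopf algebras, with Majid bimodules in the place of Hopf bimodules. For quasi-Hopf algebras, the corresponding tensor algebra was constructed by Bulacu \cite{Bul20}.

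Recently, Yu \cite{Yu26} removed the assumption of pointedness. A quiver $\Q$ and a family $\mathcal{S}=\{C_i\}$ of simple coalgebras, one at each vertex, determine a graded coalgebra $\k(\Q,\mathcal{S})$ with degree zero part $H=\bigoplus_iC_i$. The main theorem of that paper, \cite[Theorem 4.12]{Yu26}, says that $\k(\Q,\mathcal{S})$ carries a graded coquasi-Hopf algebra structure if and only if $H$ is a coquasi-Hopf algebra and $\Q$ is a generalized Hopf quiver over $H$. It also classifies these structures by Majid bimodules, or by Yetter-Drinfeld modules. This is the basis of Yu's dual Gabriel theorem for coquasi-Hopf algebras with the dual Chevalley property.

Two parts of the proof are long. The first is the count of arrows, which comes from the study of complete families of primitive matrices in \cite[Section 3]{Yu26}. The second, and the main one, is the coquasi-antipode. It is defined on coinvariants, extended by means of the fundamental theorem and the Drinfeld twist, and verified by several pages of calculation with the reassociator. Yu and Zhen \cite[Proposition 2.10]{YZ26} have since treated cotensor coalgebras over an arbitrary coquasi-Hopf algebra. They carry out the same calculation in Sweedler notation and take its last identity from \cite{Yu26}. These are the only proofs known to us.

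In this paper, we derive both parts from one observation. Multiplicative matrices over $H$ are the objects of a monoidal category with left duals. Given a Majid bimodule, we adjoin its primitive matrices to this category as new morphisms, any two of which compose to zero. The axioms of a Majid bimodule say exactly that the constraints remain natural, so the enlarged category is still monoidal; see Proposition \ref{prop:category}. It has no new objects, so it still has left duals. Thus every primitive matrix has a dual morphism, and the two standard identities for a dual morphism are the two antipode axioms in degree one; see Corollary \ref{cor:dual}. The duality adjunction in the same category counts the arrows; see Proposition \ref{prop:count}. Yu's theorem follows (Theorem \ref{thm:main}), and so does the extension by Yu and Zhen (Subsection \ref{sub:remarks}).

Several ingredients are not new. The multiplication is constructed as in \cite{Nic78,Hua09,Yu26}, and the antipode is extended from degrees zero and one by the same universal property. As in \cite{Yu26}, we quote the equivalence of Ardizzoni and Pavarin \cite{AP13} to translate between Majid bimodules and Yetter-Drinfeld modules; it plays no part in the construction of the antipode. The language of matrices is that of \cite{Li22,Yu26}. Our category is the square-zero extension by a bifunctor with a two-sided action, a structure studied by Tambara \cite{Tam06} and by Pastro and Street \cite{PS08}. Dualizing a primitive matrix is an elementary form of the known principle that extensions of rigid objects are rigid; see \cite[Appendix A]{SY26} and \cite[Appendix C]{CS26}. We use no result of the last four papers, and none of \cite{Yu26,YZ26}.

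Section \ref{sec:prelim} collects the definitions and the standard facts that we need. Section \ref{sec:matrices} introduces the category of primitive matrices and draws the two consequences above. Section \ref{sec:quivers} contains the proof of the theorem and some remarks.

\section{Coquasi-Hopf algebras and cotensor coalgebras}\label{sec:prelim}
We work over an algebraically closed field $\k$. Coalgebras, comodules and quivers may be infinite. We write $\Delta(a)=a_1\otimes a_2$ for coproducts, $\rho^L(x)=x_{-1}\otimes x_0$ and $\rho^R(x)=x_0\otimes x_1$ for coactions, and $*$ for convolution. General references are \cite{BCPV19,EGNO15,Maj95}.

\subsection{Coquasi-Hopf algebras and Majid bimodules}
A \emph{coquasi-bialgebra} is a coalgebra $H$ with a coalgebra map $m:H\otimes H\to H$, $a\otimes b\mapsto ab$, a group-like element $1$ such that $1a=a=a1$, and a convolution-invertible map $\Phi:H^{\otimes3}\to\k$ such that $\Phi(a,1,b)=\varepsilon(a)\varepsilon(b)$ and
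\begin{gather}
a_1(b_1c_1)\Phi(a_2,b_2,c_2)=\Phi(a_1,b_1,c_1)(a_2b_2)c_2,\label{eq:assoc}\\
\Phi(a_1,b_1,c_1d_1)\Phi(a_2b_2,c_2,d_2)=\Phi(b_1,c_1,d_1)\Phi(a_1,b_2c_2,d_2)\Phi(a_2,b_3,c_3).\label{eq:pent}
\end{gather}
A \emph{coquasi-Hopf algebra} has in addition a \emph{coquasi-antipode} $(S,\alpha,\beta)$, consisting of a coalgebra antimorphism $S$ of $H$ and functionals $\alpha,\beta\in H^*$ with
\begin{gather}
S(a_1)\alpha(a_2)a_3=\alpha(a)1,\qquad a_1\beta(a_2)S(a_3)=\beta(a)1,\label{eq:anti}\\
\Phi(a_1,S(a_3),a_5)\beta(a_2)\alpha(a_4)=\varepsilon(a)=\Phi^{-1}(S(a_1),a_3,S(a_5))\alpha(a_2)\beta(a_4).\label{eq:zigzag}
\end{gather}
Such a structure on a graded coalgebra $A=\bigoplus_{n\ge0}A(n)$ is \emph{graded} if all structure maps preserve degrees, with $\k$ in degree zero. In particular $\Phi,\alpha,\beta$ vanish in positive degrees, and the structure restricts to $A(0)$.

\begin{definition}[{\cite[Definition 3.2]{Hua09}}]
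A \emph{Majid bimodule} over a coquasi-bialgebra $H$ is an $H$-bicomodule $M$ with actions $H\otimes M\to M$ and $M\otimes H\to M$ that are bicomodule maps for the diagonal coactions, such that $1\cdot x=x=x\cdot1$ and
\begin{equation}\label{eq:majid}
\begin{aligned}
x_0\cdot(g_1h_1)\,\Phi(x_1,g_2,h_2)&=\Phi(x_{-1},g_1,h_1)\,(x_0\cdot g_2)\cdot h_2,\\
g_1\cdot(x_0\cdot h_1)\,\Phi(g_2,x_1,h_2)&=\Phi(g_1,x_{-1},h_1)\,(g_2\cdot x_0)\cdot h_2,\\
g_1\cdot(h_1\cdot x_0)\,\Phi(g_2,h_2,x_1)&=\Phi(g_1,h_1,x_{-1})\,(g_2h_2)\cdot x_0
\end{aligned}
\end{equation}
for all $x\in M$ and $g,h\in H$.
\end{definition}

For a bicomodule $M$, the space $M^{coH}=\{x\in M\mid\rho^R(x)=x\otimes1\}$ is a left comodule. For a left comodule $V$, the space $V\otimes H$ is a bicomodule with
\[
\rho^L(v\otimes h)=v_{-1}h_1\otimes(v_0\otimes h_2),\qquad \rho^R(v\otimes h)=(v\otimes h_1)\otimes h_2.
\]
A left-left \emph{Yetter-Drinfeld module} is a left comodule $V$ with a compatible quasi-action $\vartriangleright:H\otimes V\to V$; see \cite[Definition 3.1]{AP13}. We use this notion only through the following result.

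\begin{lemma}[{\cite[Proposition 3.8]{AP13} with \cite[Theorem 3.10]{AP12}}]\label{lem:YD}
Let $H$ be a coquasi-Hopf algebra. The constructions $V\mapsto V\otimes H$ and $M\mapsto M^{coH}$ lift to quasi-inverse equivalences between Yetter-Drinfeld modules and Majid bimodules over $H$. In $V\otimes H$ one has $(v\otimes1)\cdot h=v\otimes h$, and the natural isomorphisms are
\[
V\to(V\otimes H)^{coH},\ v\mapsto v\otimes1,\qquad M^{coH}\otimes H\to M,\ v\otimes h\mapsto v\cdot h.
\]
\end{lemma}

\subsection{Cotensor coalgebras}
Let $M$ be a bicomodule over a coalgebra $H$. The \emph{cotensor coalgebra} is the graded coalgebra
\[
A=\CoT_H(M)=H\oplus M\oplus M^{\Box2}\oplus\cdots,
\]
where $M^{\Box n}\subseteq M^{\otimes n}$ is the $n$-fold cotensor product over $H$. The coproduct on $M^{\Box n}$, $n\geq1$, is the sum of the two outer coactions and the inclusions into $M^{\Box i}\otimes M^{\Box(n-i)}$ for $0<i<n$. In particular, for $n\ge2$ the components
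\begin{equation}\label{eq:inj}
A(n)\to A(1)\otimes A(n-1)\quad\text{and}\quad A(n)\to A(n-1)\otimes A(1)
\end{equation}
of $\Delta$ are injective. We use the graded form of Nichols' universal property.

\begin{lemma}[{\cite{Nic78}, \cite[Lemma 1.2]{VZ04}}]\label{lem:univ}
Let $B$ be a graded coalgebra. Restriction to degrees zero and one is a bijection from the graded coalgebra maps $B\to A$ to the pairs $(f_0,f_1)$, where $f_0:B(0)\to H$ is a coalgebra map and $f_1:B(1)\to M$ is an $H$-bicomodule map for the coactions induced by $f_0$.
\end{lemma}

The next lemma is known \cite{Hua09,Yu26,YZ26}, and we include the usual proof.

\begin{lemma}\label{lem:bialg}
Let $H$ be a coquasi-bialgebra. Restricting the multiplication to degree one is a bijection from the graded coquasi-bialgebra structures on $A$ extending that of $H$ to the Majid bimodule structures on the bicomodule $M$.
\end{lemma}
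\begin{proof}
The multiplication of a graded structure restricts to unital actions of $H$ on $M$. They are bicomodule maps because $m$ is a coalgebra map, and \eqref{eq:majid} is the degree one part of \eqref{eq:assoc}. They determine $m$ by Lemma \ref{lem:univ}, and $\Phi$ is determined by its restriction to $H$.

Conversely, let $M$ be a Majid bimodule. By Lemma \ref{lem:univ}, the multiplication of $H$ and the two actions extend to a graded coalgebra map $m:A\otimes A\to A$. Pull $\Phi$ back along the projection $A\to H$. This projection is a multiplicative coalgebra map, so $\Phi$ remains invertible and normalized, and satisfies \eqref{eq:pent}. A conjugate of a coalgebra map by a convolution-invertible functional is a coalgebra map. Hence
\[
m(\id\otimes m)\quad\text{and}\quad\Phi*m(m\otimes\id)*\Phi^{-1}
\]
are graded coalgebra maps $A^{\otimes3}\to A$. They agree in degree zero by \eqref{eq:assoc} for $H$, and in degree one by \eqref{eq:majid}. By Lemma \ref{lem:univ} they are equal, which is \eqref{eq:assoc} for $A$. For the same reason $a\mapsto1a$ and $a\mapsto a1$ are the identity.
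\end{proof}

\subsection{Dual morphisms}
We recall two facts from \cite[Section 2.10]{EGNO15}. Consider a monoidal category in which each object $U$ has a left dual $U^\vee$, with $\ev_U:U^\vee\otimes U\to1$ and $\coev_U:1\to U\otimes U^\vee$ satisfying the zigzag identities. As Mac Lane's coherence theorem allows, we omit the constraints from the formulas. First, there is a bijection
\begin{equation}\label{eq:adj}
\Hom(U^\vee\otimes V,W)\cong\Hom(V,U\otimes W),\qquad g\mapsto(\id\otimes g)(\coev_U\otimes\id),
\end{equation}
with inverse $g'\mapsto(\ev_U\otimes\id)(\id\otimes g')$. Second, a morphism $f:W\to U$ has a \emph{dual morphism}
\begin{equation}\label{eq:dualdef}
f^\vee=(\ev_U\otimes\id)(\id\otimes f\otimes\id)(\id\otimes\coev_W):U^\vee\to W^\vee.
\end{equation}
One zigzag identity for $W$ and one for $U$ give, respectively,
\begin{equation}\label{eq:dual}
\ev_W(f^\vee\otimes\id)=\ev_U(\id\otimes f),\qquad(\id\otimes f^\vee)\coev_U=(f\otimes\id)\coev_W.
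\end{equation}
The first equation determines $f^\vee$, since any $g:U^\vee\to W^\vee$ is recovered from $e=\ev_W(g\otimes\id)$ as $(e\otimes\id)(\id\otimes\coev_W)$.

\section{Primitive matrices as morphisms}\label{sec:matrices}
In this section $H$ is a coquasi-Hopf algebra. Linear maps are applied to matrices entrywise, and $\X^t$ is the transpose of $\X$. For $\X=(x_{ij})$ and $\Y=(y_{ij})$ we put
\[
\X\mt\Y=\Big(\sum_kx_{ik}\otimes y_{kj}\Big)_{i,j},\qquad\X\odot\Y=(x_{ik}y_{jl})_{(i,j),(k,l)}.
\]
In the Kronecker product $\X\odot\Y$ and in the ordinary product $\X\Y$, entries are multiplied by scalars, in $H$, or through the actions on a Majid bimodule, as the case may be.

\subsection{The category of a Majid bimodule}
A square matrix $\C=(c_{ij})$ over $H$ is \emph{multiplicative} if $\Delta(\C)=\C\mt\C$ and $\varepsilon(\C)=I$. It amounts to a finite-dimensional right comodule with a basis, the coaction being $e_j\mapsto\sum_ie_i\otimes c_{ij}$. In these terms, the usual monoidal category of finite-dimensional right $H$-comodules is the following category $\mathscr{C}$.
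\begin{itemize}
\item The objects are the multiplicative matrices. A morphism $P:\D\to\C$ is a scalar matrix with $\C P=P\D$.
\item The tensor product is $\odot$. The unit is the $1\times1$ matrix $1$, and the unit constraints are identities. The associativity constraint
\[
\Phi_{\C,\D,\E}:(\C\odot\D)\odot\E\to\C\odot(\D\odot\E)
\]
has the entry $\Phi(c_{ii'},d_{jj'},e_{kk'})$ in row $(i,j,k)$ and column $(i',j',k')$.
\item The left dual of $\C$ is $\C^\vee=S(\C)^t$. The row $\ev_\C$ and the column $\coev_\C$ have $(i,j)$-th entries $\alpha(c_{ij})$ and $\beta(c_{ij})$, respectively. Indeed, \eqref{eq:anti} says that these are morphisms, and \eqref{eq:zigzag} is the pair of zigzag identities.
\end{itemize}

Let $M$ be an $H$-bicomodule. A matrix $\X$ over $M$ is \emph{$(\C,\D)$-primitive} if
\[
\rho^L(\X)=\C\mt\X,\qquad\rho^R(\X)=\X\mt\D.
\]
Here $\C$ and $\D$ are arbitrary multiplicative matrices. We denote the space of such $\X$ by $E_M(\D,\C)$, and think of $\X$ as going from $\D$ to $\C$. If $P:\C\to\C'$ and $P':\D'\to\D$ are morphisms of $\mathscr{C}$, then $P\X P'\in E_M(\D',\C')$. So we obtain a linear category $\mathscr{C}_M$, with the same objects as $\mathscr{C}$, by setting
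\[
\Hom_{\mathscr{C}_M}(\D,\C)=\Hom_{\mathscr{C}}(\D,\C)\oplus E_M(\D,\C).
\]
Composition is matrix multiplication, the composite of two primitive matrices being zero. We call the morphisms in the first summand \emph{scalar}.

Now let $M$ be a Majid bimodule. We extend the tensor product of $\mathscr{C}$ bilinearly to $\mathscr{C}_M$. For primitive $\X,\X'$ and scalar $P:\D'\to\C'$, put
\[
\X\otimes P=\X\odot(\C'P),\qquad P\otimes\X=(\C'P)\odot\X,\qquad\X\otimes\X'=0.
\]
In particular $\X\otimes\id_\E=\X\odot\E$ and $\id_\E\otimes\X=\E\odot\X$.

\begin{proposition}\label{prop:category}
For a Majid bimodule $M$, the category $\mathscr{C}_M$ is monoidal and has left duals. Its constraints, evaluations and coevaluations are those of $\mathscr{C}$.
\end{proposition}
\begin{proof}
Let $\X\in E_M(\D,\C)$. Since the right action is a bicomodule map, $\X\odot\E$ lies in $E_M(\D\odot\E,\C\odot\E)$. Hence $\X\otimes P=(\X\odot\C')(I\odot P)$ is primitive, with the correct source and target. The same holds for $P\otimes\X$.

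We check that $(f\otimes g)(f'\otimes g')=ff'\otimes gg'$ when each of the four morphisms is scalar or primitive. If none is primitive, this holds in $\mathscr{C}$. If at least two are primitive, both sides vanish. If only $f$ or only $f'$ is primitive, let $g:\D'\to\C'$. The mixed-product rule for Kronecker products shows that the left side is $ff'\odot\C'gg'$ or $ff'\odot g\D'g'$, respectively. Both equal the right side, as $g\D'=\C'g$. The remaining two cases are symmetric.

Naturality of the constraints can be checked one variable at a time, and it is known for scalar morphisms. For $\X$ in the first variable of the associativity constraint, it reads
\[
\big(\X\odot(\E\odot\F)\big)\,\Phi_{\D,\E,\F}=\Phi_{\C,\E,\F}\,\big((\X\odot\E)\odot\F\big).
\]
Entry by entry, this is the first identity in \eqref{eq:majid}. The second and third variables give the second and third identities. The unit constraints are natural because $1\cdot x=x=x\cdot1$. Finally, the pentagon, triangle and zigzag identities involve only morphisms of $\mathscr{C}$.
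\end{proof}

Tensoring with an identity and composing with a scalar morphism preserve both summands of the morphism spaces. Therefore the dual \eqref{eq:dualdef} of a primitive matrix is primitive, and \eqref{eq:adj} restricts to an isomorphism
\begin{equation}\label{eq:adjE}
E_M(\C^\vee\odot\D,\F)\cong E_M(\D,\C\odot\F).
\end{equation}

\begin{corollary}\label{cor:dual}
Let $M$ be a Majid bimodule and $\X\in E_M(\D,\C)$. Then $\Y=-(\X^\vee)^t$ satisfies $\Y^t\in E_M(\C^\vee,\D^\vee)$ and
\begin{equation}\label{eq:Y}
\Y\,\alpha(\D)\,\D+S(\C)\,\alpha(\C)\,\X=0,\qquad\C\,\beta(\C)\,\Y+\X\,\beta(\D)\,S(\D)=0.
\end{equation}
It is the only matrix with $\Y^t\in E_M(\C^\vee,\D^\vee)$ that satisfies the first equation.
\end{corollary}
\begin{proof}
Take $f=\X$ in \eqref{eq:dual}. The $(i,l)$-th entries of the two identities are
\begin{align*}
-\sum_{j,k}\alpha(d_{jk})\,y_{ij}\cdot d_{kl}&=\sum_{j,k}\alpha(c_{jk})\,S(c_{ij})\cdot x_{kl},\\
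-\sum_{j,k}\beta(c_{jk})\,c_{ij}\cdot y_{kl}&=\sum_{j,k}\beta(d_{jk})\,x_{ij}\cdot S(d_{kl}).
\end{align*}
This is \eqref{eq:Y}. Uniqueness holds because the first identity in \eqref{eq:dual} determines $\X^\vee$.
\end{proof}

\subsection{Multiplicities over a cosemisimple coquasi-Hopf algebra}\label{sub:mult}
Suppose now that $H=\bigoplus_{i\in I}C_i$ with each $C_i$ a simple coalgebra, and let $1\in I$ be the index of $\k1$. Each $C_i$ has a basis formed by the entries of an $r_i\times r_i$ multiplicative matrix $\C_i$. The category $\mathscr{C}$ is semisimple with simple objects $\C_i$, and its fusion coefficients are
\[
N_{jk}^i=\dim\Hom_{\mathscr{C}}(\C_j\odot\C_k,\C_i).
\]

Since each $C_i^*$ is a matrix algebra, $H$-bicomodules are semisimple. The simple ones are the $W_{ij}$, for $i,j\in I$, where $W_{ij}$ has a basis formed by the entries of a $(\C_i,\C_j)$-primitive matrix. A bicomodule map $W_{ij}\to M$ is the same as an element of $E_M(\C_j,\C_i)$. Hence the multiplicity of $W_{ij}$ in $M$ is the cardinal
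\[
q_{ij}(M)=\dim E_M(\C_j,\C_i),
\]
and these cardinals determine the bicomodule $M$ up to isomorphism. The simple left comodules are the $W_{k1}$. The \emph{dimension vector} of a left comodule is the family of their multiplicities in it. For $M^{coH}$ it is $(q_{k1}(M))_{k\in I}$.

\begin{proposition}\label{prop:count}
Let $M$ be a Majid bimodule, and let $(n_k)$ be the dimension vector of $M^{coH}$. Then $q_{ij}(M)=\sum_kn_kN_{jk}^i$ for all $i,j\in I$.
\end{proposition}
\begin{proof}
Put $\F=\C_j^\vee$. The evaluation $\F\odot\C_j\to1$ is nonzero, so by semisimplicity there is a nonzero morphism $1\to\F\odot\C_j$ in $\mathscr{C}$. By \eqref{eq:adj} there is a nonzero morphism $\F^\vee\to\C_j$. It is an isomorphism, since $\C_j$ is simple and the two matrices have the same size.

Now \eqref{eq:adjE} gives $E_M(\C_j,\C_i)\cong E_M(1,\F\odot\C_i)$. By \eqref{eq:adj}, the multiplicity of $\C_k$ in $\F\odot\C_i$ is
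\[
\dim\Hom_{\mathscr{C}}(\C_k,\F\odot\C_i)=\dim\Hom_{\mathscr{C}}(\C_j\odot\C_k,\C_i)=N_{jk}^i.
\]
As $E_M(1,-)$ is additive and $\dim E_M(1,\C_k)=n_k$, the formula follows.
\end{proof}

\section{Generalized Hopf quivers}\label{sec:quivers}
\subsection{The modified generalized path coalgebra}
Let $\Q=(\Q_0,\Q_1)$ be a quiver and $\mathcal{S}=\{C_i\mid i\in\Q_0\}$ a family of simple coalgebras. Put $H=\bigoplus_iC_i$ and choose matrices $\C_i=(c^i_{uv})$ as in Subsection \ref{sub:mult}. For a path $p$ of positive length from $j$ to $i$, let $\X_p$ be the $r_i\times r_j$ matrix whose $(u,v)$-th entry is the formal symbol $c^i_{u1}\,p\,c^j_{1v}$. For the trivial path at $i$, let $\X_p=\C_i$. The \emph{modified generalized path coalgebra} $\k(\Q,\mathcal{S})$ of \cite[Subsection 4.1]{Yu26} has the entries of all the $\X_p$ as a basis. It is graded by length, its degree zero part is $H$, and
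\[
\Delta(\X_p)=\sum_{p=p'p''}\X_{p'}\mt\X_{p''}.
\]
Its degree one part $M=\k(\Q_1,\mathcal{S})$ is the direct sum of the simple bicomodules spanned by the entries of the primitive matrices $\X_a$, $a\in\Q_1$. Thus $q_{ij}(M)$ is the number of arrows from $j$ to $i$.

We identify $\k(\Q,\mathcal{S})$ with $\CoT_H(M)$ by
\[
\X_{a_n\cdots a_1}\mapsto\X_{a_n}\mt\cdots\mt\X_{a_1}.
\]
To see that this is bijective, write $W_{ij}=U_i^*\otimes U_j$, where $U_i$ is the simple right $C_i$-comodule. By Schur's lemma, $U_j\mathbin{\Box}U_l^*$ is zero for $j\ne l$, and is spanned by the canonical element $\sum_ue_u\otimes e_u^*$ for $j=l$. So the entries of the displayed products form a basis of $M^{\Box n}$. The two coproducts agree by their definitions.

\begin{definition}\label{def:quiver}
Suppose that $H$ is a coquasi-Hopf algebra. We call $\Q$ a \emph{generalized Hopf quiver} over $H$ if there is a Yetter-Drinfeld module $V$, with dimension vector $(n_k)$, such that for all $i,j$ the number of arrows from $j$ to $i$ is $\sum_kn_kN_{jk}^i$.
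\end{definition}

\begin{remark}
In \cite[Definition 4.7]{Yu26} the module $V$ is nonzero and finite-dimensional, and $(H,\{C_i\},(n_k),\{N_{jk}^i\})$ is called a cosemisimple datum. Taking $j=1$ shows that $n_i$ is the number of arrows from $1$ to $i$. So the two definitions agree whenever the set of arrows starting at $1$ is nonempty and finite. That condition is implicit in the necessity part of \cite[Theorem 4.12]{Yu26}, as a quiver with one vertex and no loops, or infinitely many loops, shows. Allowing arbitrary $V$ makes it unnecessary.
\end{remark}

\subsection{Coquasi-Hopf algebra structures}
\begin{theorem}\label{thm:main}
The coalgebra $\k(\Q,\mathcal{S})$ admits a graded coquasi-Hopf algebra structure for the length grading if and only if the cosemisimple coalgebra $H=\bigoplus_iC_i$ admits a coquasi-Hopf algebra structure over which $\Q$ is a generalized Hopf quiver. Fix such a structure on $H$, including its coquasi-antipode, and put $M=\k(\Q_1,\mathcal{S})$.
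\begin{itemize}
\item[(1)] Restricting the multiplication is a bijection from the graded coquasi-Hopf algebra structures on $\k(\Q,\mathcal{S})$ extending that of $H$ to the Majid bimodule structures on $M$.
\item[(2)] There is a bicomodule isomorphism $\varphi:M^{coH}\otimes H\to M$ with $\varphi(v\otimes1)=v$. For each such $\varphi$, the Majid bimodule structures on $M$ with $v\cdot h=\varphi(v\otimes h)$ correspond bijectively to the Yetter-Drinfeld module structures on the left comodule $M^{coH}$. Every Majid bimodule structure arises from exactly one $\varphi$.
\item[(3)] Two structures in \textup{(1)} are related by a graded isomorphism that is the identity on $H$ if and only if their Majid bimodules are isomorphic, if and only if their Yetter-Drinfeld modules are isomorphic.
\end{itemize}
\end{theorem}
\begin{proof}
Write $A=\k(\Q,\mathcal{S})=\CoT_H(M)$.

\emph{Necessity.} A graded coquasi-Hopf algebra structure on $A$ restricts to $H$, and makes $M$ a Majid bimodule by Lemma \ref{lem:bialg}. Then $V=M^{coH}$ is a Yetter-Drinfeld module by Lemma \ref{lem:YD}, and Proposition \ref{prop:count} gives the number of arrows required by Definition \ref{def:quiver}.

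\emph{Sufficiency and \textup{(1)}.} Let $V$ be as in Definition \ref{def:quiver}. Proposition \ref{prop:count}, applied to the Majid bimodule $V\otimes H$, gives $q_{ij}(V\otimes H)=q_{ij}(M)$ for all $i,j$. So $M\cong V\otimes H$ as bicomodules, and $M$ admits a Majid bimodule structure. Take any such structure, and give $A$ the graded coquasi-bialgebra structure of Lemma \ref{lem:bialg}. It remains to show that $(S,\alpha,\beta)$ extends uniquely to a graded coquasi-antipode of $A$. The functionals $\alpha$ and $\beta$ must be extended by zero.

$\bullet$ Step 1: the construction of $S$. The entries of the matrices $\X_a$, $a\in\Q_1$, form a basis of $M$. So we may define a linear map $T:M\to M$ by
\[
T(\X_a)=-(\X_a^\vee)^t.
\]
If $\X_a\in E_M(\D,\C)$, then $T(\X_a)^t\in E_M(\C^\vee,\D^\vee)$ by Corollary \ref{cor:dual}. Read entrywise, this says that
\begin{equation}\label{eq:T}
\rho^L(T(x))=S(x_1)\otimes T(x_0),\qquad\rho^R(T(x))=T(x_0)\otimes S(x_{-1}).
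\end{equation}
By Lemma \ref{lem:univ} with $B=A^{cop}$, the pair $(S,T)$ extends uniquely to a graded coalgebra antimorphism $S$ of $A$.

$\bullet$ Step 2: the axioms. All terms of \eqref{eq:zigzag} vanish in positive degrees, so \eqref{eq:zigzag} holds on $A$. For \eqref{eq:anti} we must show that the graded maps
\[
f=S*\alpha*\id\quad\text{and}\quad g=\id*\beta*S
\]
vanish in positive degrees. For $\X=\X_a\in E_M(\D,\C)$ we have
\[
(\Delta\otimes\id)\Delta(\X)=\C\mt\C\mt\X+\C\mt\X\mt\D+\X\mt\D\mt\D
\]
and $\alpha(\X)=\beta(\X)=0$. Hence $f(\X)$ and $g(\X)$ are the left sides of the two equations \eqref{eq:Y}, so $f$ and $g$ vanish on $A(1)$.

Let $z\in A(n)$ with $n\ge2$. Since $m$ is a coalgebra map and $S$ is a coalgebra antimorphism,
\[
\Delta(f(z))=f(z_2)\otimes S(z_1)z_3,\qquad\Delta(g(z))=z_1S(z_3)\otimes g(z_2).
\]
As $f$ and $g$ are graded and vanish on $A(1)$, the first expression has no component in $A(1)\otimes A(n-1)$, and the second has none in $A(n-1)\otimes A(1)$. The maps \eqref{eq:inj} are injective, so $f(z)=g(z)=0$.

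$\bullet$ Step 3: uniqueness. The restriction $T'$ to $M$ of any graded extension of the coquasi-antipode satisfies \eqref{eq:T}. By the first axiom in \eqref{eq:anti}, the matrix $\Y=T'(\X_a)$ satisfies the first equation in \eqref{eq:Y}. Hence $T'=T$ by Corollary \ref{cor:dual}, and the extension is $S$ by Lemma \ref{lem:univ}.

\emph{Proof of \textup{(2)}.} By Lemma \ref{lem:YD}, a Majid bimodule structure on $M$ gives a Yetter-Drinfeld structure $\vartriangleright$ on $M^{coH}$ and an isomorphism of Majid bimodules $\varphi(v\otimes h)=v\cdot h$. So $\varphi$ exists, and the pair $(\vartriangleright,\varphi)$ determines the structure. Conversely, given any $\vartriangleright$ and any $\varphi$ as in (2), transport the Majid bimodule structure of $M^{coH}\otimes H$ along $\varphi$. Then $v\cdot h=\varphi(v\otimes h)$. The induced Yetter-Drinfeld structure is $\vartriangleright$, because $v\mapsto\varphi(v\otimes1)=v$ is an isomorphism of Yetter-Drinfeld modules.

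\emph{Proof of \textup{(3)}.} A graded isomorphism that is the identity on $H$ restricts to an isomorphism of Majid bimodules. Conversely, by Lemma \ref{lem:univ} an isomorphism of Majid bimodules extends to a graded coalgebra automorphism of $A$ that is the identity on $H$. By (1), it carries the first coquasi-Hopf algebra structure to the second. The last equivalence is Lemma \ref{lem:YD}.
\end{proof}

\subsection{Some remarks}\label{sub:remarks}
\begin{itemize}
\item[(1)] The same proof shows that $\CoT_H(M)$ is a graded coquasi-Hopf algebra for every coquasi-Hopf algebra $H$, over any field, and every Majid bimodule $M$. This is \cite[Proposition 2.10]{YZ26}. Indeed, Steps 1--3 need only a linear map $T$ with $T(\X)=-(\X^\vee)^t$ for a family of primitive matrices whose entries span $M$. With its constraint restored, \eqref{eq:dualdef} reads
\[
\X^\vee=(\ev_\C\otimes\id)\,\Phi_{\C^\vee,\C,\D^\vee}^{-1}\,\big(\C^\vee\odot(\X\odot\D^\vee)\big)\,(\id\otimes\coev_\D).
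\]
Multiplying out these four matrices shows that the linear map
\[
T(x)=-\alpha(x_{-2})\,\beta(x_1)\,\Phi^{-1}\big(S(x_{-3}),x_{-1},S(x_3)\big)\;S(x_{-4})\cdot\big(x_0\cdot S(x_2)\big)
\]
has the required property for all primitive matrices. To see that their entries span $M$, take $x\in M$ and write
\[
x_{-1}\otimes x_0\otimes x_1=\sum_{i,j}e_i\otimes x_{ij}\otimes e_j,
\]
where $(e_i)$ is a basis of a finite-dimensional subcoalgebra of $H$. Define multiplicative matrices $\C$ and $\D$ by $\Delta(e_k)=\sum_ie_i\otimes c_{ik}=\sum_jd_{kj}\otimes e_j$. By coassociativity $(x_{ij})$ is $(\C,\D)$-primitive, and $x=\sum_{i,j}\varepsilon(e_i)\varepsilon(e_j)x_{ij}$.

\item[(2)] The correspondence with Yetter-Drinfeld module structures in \cite[Theorem 4.12]{Yu26} has to be read either with $\varphi$ fixed or up to isomorphism. Parts (2) and (3) of Theorem \ref{thm:main} give both readings. For example, let $H=\k\mathbb{Z}_2$, with one loop at each vertex and no other arrows. Then $M^{coH}=\k$ has at most two Yetter-Drinfeld structures, while $\varphi$ can be rescaled by any nonzero scalar on the loop at the nontrivial group element.

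\item[(3)] The existence criterion is unchanged if one requires only $m$ and $S$ to be graded. For then $\Phi,\alpha,\beta$ can be replaced by their degree zero components. Axioms \eqref{eq:pent} and \eqref{eq:zigzag} for these components are pulled back from $H$, and \eqref{eq:assoc} and \eqref{eq:anti} follow by taking the part of top degree in the original identities.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AP12} A. Ardizzoni, A. Pavarin, Preantipodes for dual quasi-bialgebras, Israel J. Math. 192 (2012) 281--295.
\bibitem{AP13} A. Ardizzoni, A. Pavarin, Bosonization for dual quasi-bialgebras and preantipode, J. Algebra 390 (2013) 126--159.
\bibitem{Bul20} D. Bulacu, Quasi-quantum groups obtained from tensor braided Hopf algebras, J. Algebraic Combin. 52 (2020) 405--453.
\bibitem{BCPV19} D. Bulacu, S. Caenepeel, F. Panaite, F. Van Oystaeyen, Quasi-Hopf Algebras: A Categorical Approach, Cambridge University Press, 2019.
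\bibitem{CR02} C. Cibils, M. Rosso, Hopf quivers, J. Algebra 254 (2002) 241--251.
\bibitem{CS26} K. Coulembier, A. Sherman, Absolutely flat algebras in tensor categories, arXiv:2608.13137.
\bibitem{EGNO15} P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, Tensor Categories, Math. Surveys Monogr. 205, American Mathematical Society, 2015.
\bibitem{Hua09} H.-L. Huang, Quiver approaches to quasi-Hopf algebras, J. Math. Phys. 50 (2009) 043501.
\bibitem{Li22} K. Li, The link-indecomposable components of Hopf algebras and their products, J. Algebra 593 (2022) 235--273.
\bibitem{Maj95} S. Majid, Foundations of Quantum Group Theory, Cambridge University Press, 1995.
\bibitem{Nic78} W. Nichols, Bialgebras of type one, Comm. Algebra 6 (1978) 1521--1552.
\bibitem{PS08} C. Pastro, R. Street, Doubles for monoidal categories, Theory Appl. Categ. 21 (2008) 61--75.
\bibitem{SY26} K. Shimizu, H. Yadav, Ribbon categories from ind-exact algebras: simple current case, arXiv:2603.28215.
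\bibitem{Tam06} D. Tambara, Distributors on a tensor category, Hokkaido Math. J. 35 (2006) 379--425.
\bibitem{VZ04} F. Van Oystaeyen, P. Zhang, Quiver Hopf algebras, J. Algebra 280 (2004) 577--589.
\bibitem{Yu26} J. Yu, A quiver approach to quasi-quantum groups with the Chevalley property, arXiv:2606.10946.
\bibitem{YZ26} J. Yu, X. Zhen, Quasi-quantum groups arising from cotensor coquasi-Hopf algebras, arXiv:2610.08361.
\end{thebibliography}
\end{document}
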